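\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[An elementary proof of Alexandrov's uniqueness theorem]{An elementary proof of Alexandrov's uniqueness theorem for convex surfaces in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Alexandrov's uniqueness theorem for closed convex surfaces in $\mathbb R^3$ from an integration by parts on the sphere and the Sobolev inequality. The proof covers the general form due to Guan, Wang and Zhang, in which the spherical Hessians are only assumed to be nonsingular measures. It needs no elliptic regularity theory, no strong maximum principle and no unique continuation.
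\end{abstract}

\maketitle

This note gives a short proof, from first principles, of the following theorem of Alexandrov and of its extension to nonsmooth convex bodies. As usual in this problem, a strictly convex surface is one with positive principal curvatures.

\begin{thm}[Theorem 9 in \cite{A56}]\label{classical}
Let $M_1,M_2\subset\mathbb R^3$ be closed strictly convex surfaces of class $C^2$, and let $\kappa^l_1(x)\ge\kappa^l_2(x)$ be the principal curvatures of $M_l$ at the point with outer normal $x$. Let $f(y_1,y_2)$ be a $C^1$ function with $f_{y_1}f_{y_2}>0$. If
\begin{equation}\label{eqf}
f\big(\kappa^1_1(x),\kappa^1_2(x)\big)=f\big(\kappa^2_1(x),\kappa^2_2(x)\big)\qquad\text{for all }x\in\mathbb S^2,
\end{equation}
then $M_2$ is a translate of $M_1$.
\end{thm}

The analytic case goes back to \cite{A39}. Pogorelov \cite{P} treated $C^4$ surfaces, and Hartman and Wintner \cite{HW} treated $C^3$ surfaces. The $C^2$ case follows from a theorem of Han, Nadirashvili and Yuan \cite{HNY}, whose proof rests on the planar $C^{1,\alpha}$ estimate and the strong maximum principle for equations with measurable coefficients. Guan, Wang and Zhang \cite{GWZ} found another proof, based on the unique continuation theorem of Bers and Nirenberg \cite{BN}. For smooth surfaces there is also a proof by G\'alvez, Mira and Tassi \cite{GMT}, which combines \cite{BN} with index theory.

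For a function $u$ on $\mathbb S^2$, write $W_u=(u_{ij}+u\delta_{ij})$ for its spherical Hessian in an orthonormal frame. For the support function of $M_l$, this matrix is continuous and has eigenvalues $1/\kappa^l_i$. For the support function of an arbitrary convex body, $W_u$ is a nonnegative matrix-valued Radon measure. It is called \emph{nonsingular} if it is absolutely continuous with respect to area, that is, if $u\in W^{2,1}(\mathbb S^2)$. Its density then agrees almost everywhere with the pointwise spherical Hessian \cite[Section 6.4]{EG}. Given two such support functions $u^1,u^2$, let $\mathcal P$ be the convex hull of the values taken by $W_{u^1}$ and $W_{u^2}$ on a set of full measure.

Our main goal is the general form of the uniqueness theorem.

\begin{thm}[Theorem 2 in \cite{GWZ}]\label{main}
Let $\Omega_1,\Omega_2\subset\mathbb R^3$ be bounded convex bodies whose support functions $u^1,u^2$ have nonsingular spherical Hessians. Let $F$ be a Lipschitz function on the cone of positive definite $2\times2$ matrices (and hence on its closure) such that, for some constants $0<\lambda\le\Lambda$,
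\begin{equation}\label{elliptic}
\lambda I\le\Big(\frac{\partial F}{\partial W_{ij}}\Big)(W)\le\Lambda I\qquad\text{for all }W\in\mathcal P.
\end{equation}
If $F(W_{u^1})=F(W_{u^2})$ almost everywhere on $\mathbb S^2$, then $\Omega_2$ is a translate of $\Omega_1$.
\end{thm}

In both theorems, the curvature equation is used only to show that $u=u^1-u^2$ satisfies
\begin{equation}\label{saddle}
|W_u|^2\le-K\det W_u\qquad\text{a.e. on }\mathbb S^2
\end{equation}
for some constant $K>0$, where $|W|^2=\sum W_{ij}^2$. The heart of the matter is the next statement.

\begin{thm}[\cite{HNY}]\label{linear}
Let $u\in W^{2,2}(\mathbb S^2)$ satisfy \eqref{saddle}, and assume that the restriction of $\nabla u$ to some set of full measure is continuous. Then $u(x)=\langle a,x\rangle$ for some $a\in\mathbb R^3$.
\end{thm}

The continuity assumption holds automatically for differences of support functions. It is absent from \cite{HNY}, and Remark \ref{general} shows how to do without it here as well.

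The geometric plan of our proof is not new. The study of support planes of the gradient image is due to Alexandrov \cite{A39}, and the key intermediate statement, \eqref{between} below, is the support plane lemma of \cite[Section 2]{HNY}. The inequality \eqref{saddle}, the use of the functions $\phi_E$ on the sphere, and the way to obtain $u^1-u^2\in W^{2,2}$ are taken from \cite{GWZ}. All of these are proved below.

The simplification is that \eqref{between} follows directly from one integral identity, Lemma \ref{identity}, by the truncation argument familiar from the weak maximum principle \cite[Theorem 8.1]{GT}. This replaces the theory of elliptic equations with measurable coefficients. We then conclude by observing that $u$ or $-u$ must itself be a support function, so the pointwise Taylor expansion used in \cite{HNY} is not needed either.

\medskip

We begin with the linear algebra behind \eqref{saddle}.

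\begin{lem}\label{algebra}
Let $W$ be a symmetric $2\times2$ matrix with eigenvalues $\mu_1\le\mu_2$. Suppose that $d_1,d_2\in[\mu_1,\mu_2]$ satisfy $d_1+d_2=\tr W$ and $d_2=-td_1$, where $0<1/k\le t\le k$. Then $|W|^2\le-(2k+2)\det W$.
\end{lem}

\begin{proof}
We have $d_1d_2-\det W=(d_1-\mu_1)(d_2-\mu_1)\ge0$ and $d_1d_2\le0$. Hence
\[
(\tr W)^2\le d_1^2+d_2^2=-(t+t^{-1})\,d_1d_2\le-2k\det W.
\]
Now use $|W|^2=(\tr W)^2-2\det W$.
\end{proof}

For $u\in W^{2,2}(\mathbb S^2)$ and a unit vector $E\in\mathbb R^3$, set
\[
X_u=\nabla u+u\,x,\qquad \phi_E=\langle X_u,E\rangle,\qquad E^\top=E-\langle x,E\rangle x.
\]
The tangent field $E^\top$ vanishes only at the poles $\pm E$. Differentiating along a frame $e_1,e_2$ gives $(X_u)_i=\sum_j(W_u)_{ij}e_j$. Therefore $\phi_E\in W^{1,2}(\mathbb S^2)$ and
\begin{equation}\label{gradphi}
\nabla\phi_E=W_uE^\top.
\end{equation}

Two standard facts about Sobolev functions will be used. First, if $\phi\in W^{1,2}$, then $(\phi-s)_+\in W^{1,2}$ has gradient $\mathbf 1_{\{\phi>s\}}\nabla\phi$, and $\nabla\phi=0$ a.e.\ on each level set of $\phi$ \cite[Lemmas 7.6 and 7.7]{GT}. Second, if $U\subset\mathbb S^2$ is open and nonempty, then
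\begin{equation}\label{sobolev}
\|g\|_{L^2}\le C_U\|\nabla g\|_{L^1}\qquad\text{for all }g\in W^{1,2}(\mathbb S^2)\text{ vanishing on }U.
\end{equation}
After stereographic projection from a point of $U$, this is the Sobolev inequality in the plane \cite[Theorem 7.10]{GT}.

\begin{lem}\label{identity}
For every $u\in W^{2,2}(\mathbb S^2)$, $E\in\mathbb S^2$ and $s\in\mathbb R$,
\begin{equation}\label{formula}
\int_{\{\phi_E>s\}}|E^\top|^2\det W_u=\int_{\{\phi_E>s\}}(\phi_E-s)\,\langle x,E\rangle\,\tr W_u.
\end{equation}
\end{lem}

\begin{proof}
Write $W=W_u$, and let $W^*=(\tr W)I-W$ be its cofactor matrix. If $u$ is smooth, the Codazzi equations $W_{ij,k}=W_{ik,j}$ say that $W^*$ is divergence free. Since $\nabla E^\top=-\langle x,E\rangle I$, we get $\dv(W^*E^\top)=-\langle x,E\rangle\tr W$. Thus
\[
\int_{\mathbb S^2}\langle\nabla g,W^*E^\top\rangle=\int_{\mathbb S^2}g\,\langle x,E\rangle\tr W
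\]
for smooth $u$ and $g$. Both sides are bounded bilinear forms in $(u,g)\in W^{2,2}\times W^{1,2}$, so the equality holds for all such pairs. Take $g=(\phi_E-s)_+$, and use \eqref{gradphi} and $WW^*=(\det W)I$.
\end{proof}

Under \eqref{saddle}, the left side of \eqref{formula} controls $|W_u|^2$ away from the poles, while the right side is only linear in $W_u$. This yields a maximum principle.

\begin{lem}\label{maximum}
Let $u\in W^{2,2}(\mathbb S^2)$ satisfy \eqref{saddle}. If $\phi_E\le s_0$ a.e.\ in an open set $U$ containing $E$ and $-E$, then $\phi_E\le s_0$ a.e.\ on $\mathbb S^2$.
\end{lem}

\begin{proof}
Suppose that $m=\esssup\phi_E>s_0$; we allow $m=\infty$. For $s_0<s<m$, put
\[
g=(\phi_E-s)_+,\qquad A_s=\{s<\phi_E<m\}.
\]
Almost everywhere on $\{\phi_E=m\}$ we have $W_uE^\top=\nabla\phi_E=0$, hence $\det W_u=0$, and hence $W_u=0$ by \eqref{saddle}. So both integrals in \eqref{formula} may be taken over $A_s$, and $|\nabla g|\le|W_u|\mathbf 1_{A_s}$. By \eqref{saddle},
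\begin{equation}\label{energy}
\int_{A_s}|E^\top|^2|W_u|^2\le\sqrt2\,K\int_{A_s}g\,|W_u|.
\end{equation}
Outside $U$, the function $|E^\top|$ has a positive lower bound. The Cauchy--Schwarz inequality therefore gives $\|W_u\|_{L^2(A_s)}\le C\|g\|_{L^2}$, with $C$ independent of $s$. Combining this with \eqref{sobolev}, we find
\[
\|g\|_{L^2}\le C_U\|\nabla g\|_{L^1}\le C_U|A_s|^{1/2}\|W_u\|_{L^2(A_s)}\le CC_U|A_s|^{1/2}\|g\|_{L^2}.
\]
Since $\|g\|_{L^2}>0$, the area $|A_s|$ is at least $(CC_U)^{-2}$. But the sets $A_s$ decrease to the empty set as $s\uparrow m$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{linear}]
The function $u$ is continuous by the Sobolev embedding. Let $G=-G$ be a set of full measure on which $X_u$ is continuous. For $E\in G$, the values of $\phi_E$ at the two poles are $u(E)$ and $-u(-E)$. Apply Lemma \ref{maximum} to $u$, with any $s_0$ larger than both values, and argue likewise for $-u$. This shows that
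\begin{equation}\label{between}
\langle X_u(x),E\rangle\ \text{ lies between }\ u(E)\ \text{ and }\ {-u(-E)}
\end{equation}
for a.e.\ $x$. By using a countable dense set of directions $E$ and the continuity of $u$, we obtain a set $G'$ of full measure such that \eqref{between} holds for all $x\in G'$ and all $E\in\mathbb S^2$.

If $u(E)=-u(-E)$ for some $E$, then $\phi_E$ is constant on $G'$. By \eqref{gradphi}, $\det W_u=0$ a.e.

Otherwise, since $\mathbb S^2$ is connected, we may replace $u$ by $-u$ if necessary and assume that $u(E)>-u(-E)$ for all $E$. Then \eqref{between} gives $\langle X_u(x),E\rangle\le u(E)$ for $x\in G'$, and equality holds when $E=x$. Since $G'$ is dense, $u$ is the support function of the bounded set $X_u(G')$. Hence $W_u\ge0$ a.e.

In either case $\det W_u\ge0$ a.e., and \eqref{saddle} forces $W_u=0$. So $X_u$ is a constant vector $a$, and $u=\langle X_u,x\rangle=\langle a,x\rangle$.
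\end{proof}

It remains to check the hypotheses of Theorem \ref{linear} for $u=u^1-u^2$. This will finish both uniqueness proofs, because adding a linear function to a support function translates the body.

\begin{proof}[\bf Proof of Theorem \ref{classical}]
Here the support functions $u^1,u^2$ are of class $C^2$. At a point $x$, put
\[
d_i=\frac1{\kappa_i^1}-\frac1{\kappa^2_i}=\frac{\kappa_i^2-\kappa_i^1}{\kappa_i^1\kappa_i^2},\qquad i=1,2.
\]
The pairs $(\kappa^l_1,\kappa^l_2)$ stay in a compact convex subset of $\{y_1\ge y_2>0\}$, on which $f_{y_1}/f_{y_2}$ lies between two positive constants. By \eqref{eqf} and the mean value theorem, $d_2=-td_1$ with $1/k\le t\le k$, where $k$ is independent of $x$.

Clearly $d_1+d_2=\tr W_u$. If $\mu_1\le\mu_2$ are the eigenvalues of $W_u$, then
\[
W_{u^2}+\mu_1I\le W_{u^1}\le W_{u^2}+\mu_2I,
\]
and comparing ordered eigenvalues gives $d_i\in[\mu_1,\mu_2]$. Lemma \ref{algebra} yields \eqref{saddle}, and Theorem \ref{linear} applies.
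\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For a.e.\ $x$, we integrate the derivative of $F$ along the segment from $W_{u^2}(x)$ to $W_{u^1}(x)$. By \eqref{elliptic}, this gives $\tr(BW_u)=0$ for a matrix $B$ with $\lambda I\le B\le\Lambda I$. (If \eqref{elliptic} is understood to hold only a.e.\ in an open convex set whose closure contains $\mathcal P$, the same conclusion follows by mollifying $F$.) In an eigenframe of $W_u$, the equation reads $B_{11}\mu_1+B_{22}\mu_2=0$. Lemma \ref{algebra}, with $d_i=\mu_i$ and $k=\Lambda/\lambda$, now gives \eqref{saddle}.

Next we show that $u\in W^{2,2}$. Put $h=u^1+u^2$. Since
\[
\det W_h+\det W_u=2\det W_{u^1}+2\det W_{u^2}\ge0,
\]
inequality \eqref{saddle} implies $|W_u|^2\le K\det W_h$ a.e. Averaging $h$ over rotations against a smooth approximate identity on $SO(3)$ produces smooth support functions $h_j$ that converge to $h$ uniformly and in $W^{2,1}$. Along a subsequence, $W_{h_j}\to W_h$ a.e. Because $W^*_{h_j}$ is divergence free,
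\[
\dv(W_{h_j}^*\nabla h_j)=2\det W_{h_j}-h_j\tr W_{h_j},
\]
and so
\[
\int_{\mathbb S^2}\det W_{h_j}=\frac12\int_{\mathbb S^2}h_j(\Delta h_j+2h_j)\le\int_{\mathbb S^2}h_j^2.
\]
By Fatou's lemma, $\det W_h$ is integrable. Thus $W_u\in L^2$. As $u$ is Lipschitz and belongs to $W^{2,1}$, it follows that $u\in W^{2,2}(\mathbb S^2)$.

Finally, wherever $u^l$ is differentiable, $X_{u^l}(x)$ is the unique point of $\overline\Omega_l$ that maximizes $\langle\,\cdot\,,x\rangle$ \cite[Corollary 1.7.3]{S}. By compactness of $\overline\Omega_l$, this point depends continuously on $x$ within the set of differentiability, which has full measure. So Theorem \ref{linear} applies.
\end{proof}

\begin{rem}\label{general}
Although Theorems \ref{classical} and \ref{main} do not require it, the same method proves Theorem \ref{linear} without the continuity assumption. That assumption served only to establish \eqref{between} for a dense set of $E$. For any $u\in W^{2,2}(\mathbb S^2)$,
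\[
\int_{\mathbb S^2}\int_{\mathbb S^2}\frac{|X_u(x)-X_u(y)|^2}{|x-y|^3}\,dx\,dy<\infty.
\]
Indeed, in local coordinates $\|X_u(\cdot+z)-X_u\|_{L^2}\le C|z|$, and $|z|^{-1}$ is locally integrable in the plane. Hence, for a.e.\ $E$, the inner integral is finite at both $y=E$ and $y=-E$.

Fix such an $E$ and a number $s_0>\max\{u(E),-u(-E)\}$. On $D=\{\phi_E>s_0\}$, both $|X_u-X_u(\pm E)|$ are bounded below by a positive constant. Since $r=|E^\top|$ is comparable to the distance to the poles, $\int_Dr^{-3}<\infty$. In particular $\mathbb S^2\setminus D$ has positive measure, so the Sobolev--Poincar\'e inequality $\|g\|_{L^6}\le C\|\nabla g\|_{L^2}$ holds for all $g\in W^{1,2}$ vanishing outside $D$.

If $\esssup\phi_E>s_0$, define $g$ and $A_s$ as in Lemma \ref{maximum}. Then \eqref{gradphi}, \eqref{energy} and H\"older's inequality give
\[
\|\nabla g\|_{L^2}\le\|rW_u\|_{L^2(A_s)}\le\sqrt2\,K\|g/r\|_{L^2(A_s)}\le C\Big(\int_{A_s}r^{-3}\Big)^{1/3}\|\nabla g\|_{L^2}.
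\]
Here $\nabla g\not\equiv0$, while the last integral tends to $0$ as $A_s$ decreases to the empty set. This contradiction, together with the same argument for $-u$, proves \eqref{between}.

By contrast, \eqref{saddle} cannot be weakened to $\det W_u\le0$, as the $C^2$ example of Martinez-Maure \cite{MM} shows. Sharp degenerate ellipticity conditions for $C^2$ solutions are given by G\'alvez and Mira \cite{GM}.
\end{rem}

\end{document}
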